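# The hybrid expansion law as an attractor of the Starobinsky model within the $f(R,T)$ formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybrid expansion law $a=t^ne^{mt}$ is known to solve the equations of $f(R,T)=R+\alpha R^2+2\gamma T$ gravity when the density and pressure are adjusted to it. We prove that, for a fixed and causal material content, it is the late-time behaviour of a large class of universes. We take $\alpha\geq0$, $\gamma>-2\pi$ and a canonical scalar field with an explicit potential. Every expanding universe of Bianchi type I–VIII with positive gravitational coupling then approaches the hybrid law with an exponentially small relative error. The same holds, point by point in space, for all small perturbations of the flat solutions, with no symmetry assumed. The leading behaviour $t^ne^{mt}$ needs no tuning of the potential. The parameter range is sharp: for $\alpha<0$ the law is unstable, and for $\gamma\leq-2\pi$ it is incompatible with the weak energy condition. We also find exactly when the null and dominant energy conditions hold at all times.

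## 1. Introduction

The $f(R)$ theories replace the Ricci scalar $R$ in the action of General Relativity (GR) by a function of it. Their best known member is the Starobinsky model $R+\alpha R^2$ (Starobinsky 1980). The $f(R,T)$ theories (Harko et al. 2011) add a dependence on the trace $T$ of the energy-momentum tensor.

Moraes et al. (2019), hereafter MSRC, combined the two ideas in

$$f(R,T)=R+\alpha R^2+2\gamma T. \tag{1}$$

They inserted in the cosmological equations the hybrid expansion law

$$a(t)=t^ne^{mt},\qquad m,n>0, \tag{2}$$

which passes from deceleration to acceleration when $n<1$. They then read off the density and pressure, and plotted the energy conditions for $m=0.27$, $n=0.75$ and $\alpha=-0.02$. Related models were treated in the same way by Sahoo et al. (2018) and Mishra et al. (2019). In GR, scalar field potentials producing (2) were given by Parsons & Barrow (1995) and Akarsu et al. (2014).

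Any scale factor becomes a solution if the material content is defined by it. To call (2) a prediction, one must fix the matter and show that other initial conditions lead to the same law.

Results of this kind are known for other expansion laws. Homogeneous universes were treated by Wald (1983) for a cosmological constant and by Rendall (2004) for a scalar potential with a positive lower bound. The global Friedmann dynamics of quadratic gravity was described by Alho et al. (2016) for the vacuum Starobinsky model and by Alho et al. (2026) for pure $R^2$ gravity with a fluid. Without symmetry, future stability was proved in GR for a potential with a nondegenerate positive minimum (Ringström 2008), for an exponential potential (Ringström 2009) and for a massless field with a cosmological constant (Fournodavlos 2022). These results do not cover (1)–(2), where two coupled scalar fields are present and one of them runs off to infinity.

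Our purpose is to prove that (2) is an attractor of the theory (1), both for large homogeneous data (Theorem 2) and for small inhomogeneous perturbations (Theorem 3). Theorems 1 and 4 show that the range of $\alpha$ and $\gamma$ cannot be enlarged. To our knowledge these results are new.

## 2. The $f(R,T)=R+\alpha R^2+2\gamma T$ gravity

The action is

$$S=\int\left[\frac{R+\alpha R^2+2\gamma T}{16\pi}+L_m\right]\sqrt{-g}\,d^4x .$$

We use natural units and the signature $(-+++)$, so that $L_m=p$ and $T=3p-\rho$ for a perfect fluid. The constants $\alpha$ and $\gamma$ then have the same signs as in the Friedmann-like equations of MSRC. With $F=1+2\alpha R$, the field equations are (Harko et al. 2011)

$$FR_{\mu\nu}-\tfrac12(R+\alpha R^2)g_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F=(E+P)u_\mu u_\nu+Pg_{\mu\nu}, \tag{3}$$

where

$$E+P=(8\pi+2\gamma)(\rho+p),\qquad E-P=(8\pi+4\gamma)(\rho-p). \tag{4}$$

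To close the equations we take a scalar field $\psi$ with $L_m=-\frac12(\nabla\psi)^2-W(\psi)$. When its gradient is timelike, it is a perfect fluid with $p=L_m$ and $\rho-p=2W$. For $\gamma>-2\pi$ we set $\phi=\sqrt{8\pi+2\gamma}\,\psi$ and $V=(8\pi+4\gamma)W$. Since $T=-(\nabla\psi)^2-4W$, the action becomes

$$8\pi S=\int\left[\tfrac12(R+\alpha R^2)-\tfrac12(\nabla\phi)^2-V(\phi)\right]\sqrt{-g}\,d^4x .$$

This absorption of the trace term was discussed by Fisher & Carlson (2019).

Given $m,n>0$, we call a potential *admissible* if

$$V=v(y),\qquad y=e^{-\lambda\phi},\qquad \lambda=\frac1{\sqrt{2n}}, \tag{5}$$

where $v$ is smooth on $[0,\infty)$, $v(0)=3m^2$ and $v_y>0$. The simplest example is $V=3m^2+e^{-\lambda\phi}$. Since $W>0$, this matter obeys the dominant energy condition in every solution.

For $\alpha>0$ and $F>0$ we shall use the Einstein frame (Whitt 1984). Put $\tilde g=Fg$ and $F=e^{b\chi}$, with $b=\sqrt{2/3}$. The equations become

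$$\begin{aligned}
\tilde R_{\mu\nu}&=\partial_\mu\chi\,\partial_\nu\chi+F^{-1}\partial_\mu\phi\,\partial_\nu\phi+\mathcal V\tilde g_{\mu\nu},\\
\tilde\Box\chi&=\mathcal V_\chi-\frac{b}{2F}(\tilde\nabla\phi)^2,\qquad
\tilde\Box\phi=b\,\tilde\nabla\chi\cdot\tilde\nabla\phi+\frac{V_\phi}{F},
\end{aligned} \tag{6}$$

with

$$\mathcal V=\frac{(1-F^{-1})^2}{8\alpha}+\frac{V}{F^2}.$$

At fixed $y$, the only critical point of $\mathcal V$ in $\chi$ is a nondegenerate minimum, at which

$$F=1+8\alpha V,\qquad \mathcal V=\frac{V}{1+8\alpha V}. \tag{7}$$

For $y=0$ we denote these values by $F_\infty=e^{b\chi_\infty}=1+24\alpha m^2$ and $3h^2$, so that $h=m/\sqrt{F_\infty}$. Then $\mathcal V\geq3h^2$ everywhere.

For $\alpha=0$, all Einstein frame arguments below apply with $F=1$, $\mathcal V=V$ and the field $\chi$ deleted.

## 3. The $f(R,T)=R+\alpha R^2+2\gamma T$ cosmology

For a flat Friedmann-Robertson-Walker (FRW) metric, $R=6(\dot H+2H^2)$ with $H=\dot a/a$, and (3) gives

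$$E=3FH^2+3H\dot F-\tfrac12\alpha R^2=3H^2+18\alpha\,(2H\ddot H+6H^2\dot H-\dot H^2), \tag{8}$$

$$E+P=-2F\dot H+H\dot F-\ddot F=-2\dot H-12\alpha\,(\dddot H+3H\ddot H+6\dot H^2). \tag{9}$$

They imply $\dot E=-3H(E+P)$. The corresponding expressions of MSRC contain misprints, since they add terms of different dimensions such as $H^4$ and $H^5$. We therefore work from (8)–(9).

For the law (2), $H=m+n/t$. With $\tau=mt$ and $A=\alpha m^2$ we find

$$E+P=\frac{2nm^2}{\tau^2}B(\tau),\qquad B=1-36A\left(\frac1\tau+\frac{2n-1}{\tau^2}\right), \tag{10}$$

$$\frac{E-P}{2m^2}=3+\frac{6n}{\tau}+\frac{n(3n-1)}{\tau^2}-18An\left[\frac6{\tau^2}+\frac{6(2n-1)}{\tau^3}+\frac{(2n-1)(3n-2)}{\tau^4}\right], \tag{11}$$

$$F=1+12A\left[2+\frac{4n}{\tau}+\frac{n(2n-1)}{\tau^2}\right]. \tag{12}$$

These formulas give $dp/d\rho\to-1$ as $t\to\infty$. A barotropic fluid supporting (2) would thus have an imaginary sound speed, which is why we use a scalar field.

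The scalar field must satisfy $\dot\phi^2=E+P$ and $2V=E-P$. Where $B>0$, this gives the parametric formulas

$$y=\frac1\tau\exp\int_\tau^\infty\frac{\sqrt{B(\xi)}-1}{\xi}\,d\xi,\qquad v=\frac{E-P}{2}. \tag{13}$$

The Klein-Gordon equation follows from the conservation law for $E$.

Both $y$ and $v$ are analytic in $1/\tau$ near zero, with $y=1/\tau+O(\tau^{-2})$. Hence $v(y)$ is analytic at $y=0$, with $v(0)=3m^2$ and $v_y(0)=6nm^2$. Choose $\tau_*$ such that $B>0$ and $v_y>0$ for $\tau\geq\tau_*$, and extend $v$ to larger $y$ in any smooth way with $v_y>0$. We call the result an *exact potential*. It is admissible, and (2) is an exact solution for $\tau\geq\tau_*$. For $\alpha=\gamma=0$, Eq. (13) is the potential of Akarsu et al. (2014).

For $\alpha\geq0$ and $n\geq\frac12$ one may take any

$$\tau_*>\tau_c\equiv18A+6\sqrt{9A^2+(2n-1)A}.$$

Indeed, $B$ is nondecreasing and is positive exactly for $\tau>\tau_c$. There $a^6(E+P)\propto\tau^{6n-2}e^{6\tau}B$ increases, and

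$$\dot V=-\frac{1}{2a^6}\frac{d}{dt}\left[a^6(E+P)\right]<0 .$$

The transition to acceleration occurs at $\tau=\sqrt n-n$. For $\frac12\leq n<1$, the exact solution can therefore include it whenever

$$0\leq36\,\alpha m^2<\frac{(\sqrt n-n)^2}{\sqrt n+n-1}. \tag{14}$$

## 4. Energy conditions

The null energy condition (NEC) is $\rho+p\geq0$. The weak one (WEC) adds $\rho\geq0$, and the dominant one (DEC) is $\rho\pm p\geq0$. In this section the matter is any perfect fluid supporting (2). The values $\gamma=-4\pi$ and $\gamma=-2\pi$ admit no such fluid, because (10) and (11) do not vanish identically.

**Theorem 1.** *For the hybrid law (2):*

1. *The WEC holds at all late times if and only if $\gamma>-2\pi$. The same is true of the DEC.*
2. *The NEC holds for all $t>0$ if and only if $\gamma>-4\pi$ and one of the following holds: $\alpha=0$; $\alpha<0$ and $n\geq\frac12$; or $0<9\alpha m^2\leq1-2n$.*
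3. *The DEC holds for all $t>0$ if and only if $\gamma>-2\pi$ and either $\alpha=0$ with $n\geq\frac13$, or $\alpha<0$ with $n\in\{\frac12\}\cup[\frac23,\infty)$.*
4. *If $\alpha\neq0$ and the NEC holds for all $t>0$, then $F<0$ at early times.*

*Proof.* As $t\to\infty$, $E+P\to0^+$ and $E-P\to6m^2$. By (4), $\rho\to3m^2/(8\pi+4\gamma)$. This gives item 1 and the conditions on $\gamma$ in items 2 and 3.

For $\gamma>-4\pi$ the NEC reads $\tau^2-36A(\tau+2n-1)\geq0$. If $A<0$, the left side increases with $\tau$, and its value at $\tau=0$ is nonnegative exactly when $n\geq\frac12$. If $A>0$, its minimum is $36A(1-2n-9A)$. This proves item 2.

The DEC further requires (11) to be nonnegative. For $A=0$ this means $n\geq\frac13$. For $A\neq0$, the $\tau^{-4}$ term requires $A(2n-1)(3n-2)\leq0$. Among the cases of item 2, this leaves only $A<0$ with $n=\frac12$ or $n\geq\frac23$, and then every term of (11) is nonnegative.

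Finally, in each case of item 2 with $A\neq0$, the most singular term of (12) is negative. ∎

For the values of $m$, $n$ and $\alpha$ chosen by MSRC, the DEC thus holds at all times exactly for $\gamma>-2\pi$. Item 4 shows the cost of imposing (2) all the way back to $t=0$: the gravitational coupling changes sign. This is why we use the law only for $\tau\geq\tau_*$.

## 5. The hybrid expansion law as an attractor

From now on $\gamma>-2\pi$ and $V$ is admissible. Until Section 5.4 we take $\alpha\geq0$. The letters $C$ and $\nu$ denote positive constants that may change from line to line.

We say that a scale factor is *asymptotically hybrid* if

$$a=C\,t^ne^{mt}\left[1+O\!\left(\frac{\ln t}{t}\right)\right] \tag{15}$$

and if, when the potential is exact, there is a constant $t_s$ such that

$$a=C\,(t-t_s)^ne^{mt}\left[1+O(e^{-\nu t})\right]. \tag{16}$$

### 5.1 The reduced equations

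Let $s$ be the proper time of $\tilde g$, and let a prime denote $d/ds$. Both the homogeneous and the inhomogeneous problem will be reduced to

$$\begin{aligned}
\chi'&=\chi_0, &\chi_0'&=-3\mathcal H\chi_0-\mathcal V_\chi-\frac{b\phi_0^2}{2F}+r_1,\\
y'&=-\lambda y\phi_0, &\phi_0'&=-3\mathcal H\phi_0+b\chi_0\phi_0+\frac{\lambda yv_y}{F}+r_2,
\end{aligned} \tag{17}$$

where $\mathcal H>0$ is defined by $3\mathcal H^2=\frac12\chi_0^2+\phi_0^2/(2F)+\mathcal V$. The physical time and scale factor are given by

$$t'=F^{-1/2},\qquad(\ln a)'=\mathcal H-\tfrac12b\chi_0+r_0. \tag{18}$$

The remainder $r=(r_0,r_1,r_2)$ vanishes for flat FRW solutions. Write $X=(\chi-\chi_\infty,\chi_0,\phi_0)$.

**Lemma.** *Let $\epsilon$ be sufficiently small. Suppose that $|X(0)|\leq\epsilon$, $0<y(0)\leq\epsilon$ and $|r|\leq\epsilon e^{-hs/4}$ on $[0,s_1)$. Then $|X|+y\leq C\epsilon$ on $[0,s_1)$, with $C$ independent of $s_1$ and of the solution. If $s_1=\infty$, then $a$ is asymptotically hybrid.*

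*Proof. Step 1: stability.* Equations (17) give

$$X'=LX+\ell y+O(|X|^2+y^2)+O(|r|),$$

with a constant matrix $L$ and a constant vector $\ell$. The eigenvalues of $L$ are $-3h$ and the roots of $\mu^2+3h\mu+\mathcal V_{\chi\chi}=0$, where $\mathcal V_{\chi\chi}>0$ is evaluated at $X=y=0$. All have negative real part. We can therefore choose an inner product and $\kappa>0$ with $\langle Z,LZ\rangle\leq-2\kappa|Z|^2$ for all $Z$.

Let $X_*=-L^{-1}\ell$. Its first component is the $y$-derivative of the position of the minimum (7). Its second component is zero, and its third is $c/\lambda$, where

$$c=\frac{\lambda^2v_y(0)}{3hF_\infty}>0 .$$

For $Z=X-X_*y$ we obtain, near the origin,

$$|Z|'\leq-2\kappa|Z|+C_1(|Z|^2+y^2+|r|),\qquad y'\leq-cy^2+C_1y|Z| .$$

Put $\Theta=|Z|+(C_1+1)y/c$. As long as $\Theta$ is small,

$$\Theta'\leq-\kappa|Z|-y^2+C_1|r|\leq-\nu\Theta^2+C_1|r| .$$

Hence $\Theta\leq C\epsilon$, and $\Theta\to0$ if $s_1=\infty$.

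*Step 2: the field as a clock.* Let $s_1=\infty$. Since $y'/y\to0$, the ratio $r/y$ still decays exponentially. The vector $Y=X/y$ obeys

$$Y'=L(Y-X_*)+o(1)(1+|Y|)+O(|r|/y),$$

so $Y\to X_*$. The variable $w=1/y$ satisfies $w'=\lambda Y_3\to c$, and we may use it as time. Then

$$\frac{dY}{dw}=\mathcal G(Y,1/w)+O(e^{-\nu w}),\qquad \mathcal G(Y,y)=\frac{L(Y-X_*)+y\,Q(Y,y)}{\lambda Y_3},$$

with $Q$ smooth by Taylor's theorem. Since $\partial_Y\mathcal G(X_*,0)=L/c$, near that point we have

$$\langle Y-\bar Y,\mathcal G(Y,y)-\mathcal G(\bar Y,y)\rangle\leq-\frac\kappa c|Y-\bar Y|^2. \tag{19}$$

*Step 3: proof of (15).* Take $\bar Y=X_*$ in (19). As $\mathcal G(X_*,y)=O(y)$, we get $Y-X_*=O(1/w)$, that is, $X=X_*y+O(y^2)$. Thus (7) holds up to $O(y^2)$, while $\chi_0=O(y^2)$ and $\phi_0=O(y)$. Equation (18) gives

$$\frac{d\ln a}{dt}=\sqrt{V/3}+O(y^2)=m+\frac{v_y(0)}{6m}\,y+O(y^2),$$

$$\frac{dw}{dt}=c\sqrt{F_\infty}+O(y)=\frac{v_y(0)}{6mn}+O(y).$$

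It follows that $w=v_y(0)t/(6mn)+O(\ln t)$. Hence $d\ln a/dt=m+n/t+O(t^{-2}\ln t)$, which integrates to (15).

*Step 4: proof of (16).* For an exact potential, the law (2) solves (17) with $r=0$ and has $(X,y)\to0$. Denote its variables by a bar. By (19), $Y(w)-\bar Y(w)=O(e^{-\nu w})$.

By (18), $dt/dw$ and $d\ln a/dw$ are smooth functions of $(Y,1/w)$, up to exponentially small terms. Therefore $t(w)-\bar t(w)$ and $\ln a(w)-\ln\bar a(w)$ converge to constants with errors $O(e^{-\nu w})$. Since $\bar a=\bar t^{\,n}e^{m\bar t}$ and $w$ grows linearly in $t$, this is (16). ∎

### 5.2 Homogeneous universes

**Theorem 2.** *Consider any solution of Bianchi type I–VIII whose mean Hubble rate $H$ and coupling $F$ are positive at one instant. It exists for all later times, with $F>0$. Its shear and spatial scalar curvature decay exponentially, and its mean scale factor is asymptotically hybrid.*

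No smallness is assumed. Flat and open FRW universes are included.

*Proof.* We begin as in Wald (1983). These Bianchi types have spatial curvature ${}^3\!R\leq0$. With $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$, the Hamiltonian constraint of (3) is

$$3H(FH+\dot F)=E+\tfrac12\alpha R^2+F\left(\sigma^2-\tfrac12\,{}^3\!R\right)>0 .$$

Hence the Einstein frame Hubble rate $\tilde H=F^{-1/2}(H+\dot F/2F)$ is initially positive.

Put $\Delta=\tilde\sigma^2-\frac12\,{}^3\!\tilde R\geq0$. Equations (6) give

$$3\tilde H^2=3\mathcal H^2+\Delta,\qquad \tilde H'=-\tfrac12\left(\chi_0^2+\frac{\phi_0^2}{F}\right)-\tilde\sigma^2+\tfrac16\,{}^3\!\tilde R\leq0. \tag{20}$$

Thus $h\leq\tilde H\leq\tilde H(0)$, and $\tilde\sigma$, $\chi_0$, $\phi_0/\sqrt F$ and $\mathcal V$ are bounded. On finite intervals the metric, its inverse, the fields and their first derivatives are then bounded, so the solution is global in $s$. Moreover,

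$$\Delta'=-6\tilde H\tilde\sigma^2+\tilde H\,{}^3\!\tilde R\leq-2h\Delta .$$

We next show that $(X,y)$ stays bounded. Let $\tilde a=\sqrt F\,a$. From $|\chi_0|\leq\sqrt6\,\tilde H$ we get $F\leq C\tilde a^2$. The equation for $\phi$ reads

$$\left(\tilde a^3\phi_0/F\right)'=-\tilde a^3V_\phi/F^2>0 .$$

Hence $\phi_0\geq-CF/\tilde a^3\geq-Ce^{-hs}$. So $\phi$ is bounded below, $y$ is bounded, and $V\leq V_{\max}$ for some constant.

The bound on $\mathcal V$ bounds $\chi$ from below. On any interval starting at $s_0$ on which $F>1+8\alpha V_{\max}$, we have $\mathcal V_\chi>0$ and so $(\tilde a^3\chi_0)'<0$. There $\chi_0\leq Ce^{-3h(s-s_0)}$, with $C=\sup|\chi_0|$. Hence $\chi$ is also bounded above.

The field equations and (20) now bound the first two derivatives of $\chi_0$ and $\phi_0$. By (20), $\chi_0$ and $\phi_0$ are square integrable. Barbalat's lemma states that a uniformly continuous function with a convergent integral tends to zero. Applied twice, it gives $\chi_0,\phi_0\to0$ and then $\chi_0',\phi_0'\to0$. The field equations yield $yv_y\to0$ and $\mathcal V_\chi\to0$, so $(X,y)\to0$.

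Finally, (17)–(18) hold with $r=O(\tilde H-\mathcal H)=O(e^{-2hs})$. The Lemma applies from a sufficiently late time. ∎

### 5.3 Universes without symmetry

**Theorem 3.** *Take a Bianchi I solution of Theorem 2 on the three-torus, for instance the exact hybrid solution, and fix an initial instant. For $N$ large enough, consider smooth initial data for (6) that satisfy the constraints and are sufficiently close to its data in the Sobolev space $H^{N+1}$.*

*The resulting physical spacetime is future causally geodesically complete and has $F>0$. Its future is foliated by slices whose metric is*

$$g_{ab}=a(t,x)^2\left[\bar g_{ab}(x)+O(e^{-\nu t})\right].$$

*Here $x$ labels the normal lines, $t$ is the physical proper time along them and $\bar g$ is positive definite. For every $x$, the function $a(\cdot,x)$ is asymptotically hybrid.*

The constants $C$ and $t_s$ in (15)–(16) depend on $x$, whereas $m$ and $n$ do not.

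The proof uses two known tools. One is the frame form of the Einstein equations due to Fournodavlos & Smulevici (2021). The other is the idea of letting high derivatives grow at a rate independent of their order and then interpolating, as done near the big bang by Fournodavlos et al. (2023).

*Proof. Step 1: a symmetric hyperbolic system.* Use Gaussian coordinates for $\tilde g$. Let $e_0=\partial_s$, and let $e_i=e_i^a\partial_a$ be a spatial orthonormal frame, parallel along $e_0$. Define

$$k_{ij}=\tilde g(\tilde\nabla_{e_i}e_0,e_j),\quad\Gamma_{ijl}=\tilde g(\tilde\nabla_{e_i}e_j,e_l),\quad\Gamma_j=\Gamma_{iij},\quad\chi_\mu=e_\mu\chi,\quad\phi_\mu=e_\mu\phi .$$

With $D$ the spatial connection, the structure equations are

$$\begin{aligned}
(e_i^a)'&=-k_{ij}e_j^a,\\
k_{ij}'&=-(\operatorname{tr}k)k_{ij}-{}^3\!\tilde R_{ij}+\chi_i\chi_j+F^{-1}\phi_i\phi_j+\mathcal V\delta_{ij},\\
\Gamma_{ijl}'&=-k_{ip}\Gamma_{pjl}+D_jk_{li}-D_lk_{ji},\\
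\chi_i'&=-k_{ij}\chi_j+e_i\chi_0,\qquad\phi_i'=-k_{ij}\phi_j+e_i\phi_0 .
\end{aligned} \tag{21}$$

Write $\simeq$ for equality up to terms in which none of these variables is differentiated. The wave equations are $\chi_0'\simeq e_i\chi_i$ and $\phi_0'\simeq e_i\phi_i$. The spatial Ricci tensor is ${}^3\!\tilde R_{ij}\simeq e_l\Gamma_{ijl}+e_i\Gamma_j$. The constraints are

$$e_l\Gamma_l\simeq0,\qquad M_j\equiv e_pk_{pj}-e_j\operatorname{tr}k\simeq0 .$$

Adding the constraints to (21), we see that every solution satisfies

$$\begin{aligned}
k_{ij}'&\simeq-e_l\Gamma_{(ij)l}-e_{(i}\Gamma_{j)}+\delta_{ij}e_l\Gamma_l,\\
\Gamma_{ijl}'&\simeq e_jk_{li}-e_lk_{ji}-\delta_{ij}M_l+\delta_{il}M_j .
\end{aligned}$$

This system is symmetric for the norm $|k|^2+\frac12|\Gamma|^2$. To check this, replace $e_l$ by a covector $\zeta_l$. Contract the first right side with $k_{ij}$ and the second with $\frac12\Gamma_{ijl}$. Both give

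$$-\zeta_lk_{ij}\Gamma_{ijl}-\zeta_ik_{ij}\Gamma_j+(\operatorname{tr}k)\,\zeta_l\Gamma_l .$$

Now set $\hat e=e^{hs/2}e$ and $U=(\hat e,\,k_{ij}-h\delta_{ij},\,\Gamma,\,\chi-\chi_\infty,\,\chi_\mu,\,y,\,\phi_\mu)$. Extend $v$ smoothly to negative $y$. The complete system is

$$U'=e^{-hs/2}\,\hat e_i^a\,\mathsf S^i\partial_aU+G(U), \tag{22}$$

where the matrices $\mathsf S^i$ are constant and symmetric, $G$ is smooth and $G(0)=0$.

*Step 2: high derivatives.* By the proof of Theorem 2, the background has $e\to0$, $k_{ij}\to h\delta_{ij}$ and $(X,y)\to0$. Solutions depend continuously on their data over finite times. Moving the origin of $s$ to a late instant, we may thus assume $\|U(0)\|_{H^N}\leq\epsilon$, with $\epsilon$ as small as we wish.

Suppose that on $[0,s_1)$

$$\|U\|_\infty\leq\eta,\qquad\|\partial U\|_\infty\leq e^{hs/4}, \tag{23}$$

for a small $\eta$ to be fixed. The energy estimate for (22), with the Moser product and commutator inequalities (Taylor 2011, Chapters 13 and 16), is

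$$\frac{d}{ds}\|U\|_{H^N}\leq\left(C_*+C_N\|U\|_\infty+C_Ne^{-hs/2}\|\partial U\|_\infty\right)\|U\|_{H^N}.$$

Here $C_*$ is the norm of the constant matrix $dG(0)$, so it does not depend on $N$.

Fix $N\geq4$ such that $\theta=1/(N-\frac32)$ satisfies $\theta(C_*+1)\leq h/4$. Then take $\eta\leq1/C_N$. Gronwall's inequality gives $\|U\|_{H^N}\leq C\epsilon\,e^{(C_*+1)s}$. The Gagliardo-Nirenberg inequality yields

$$\|\partial U\|_\infty\leq C\|U\|_\infty^{1-\theta}\|U\|_{H^N}^\theta\leq C\epsilon^\theta e^{hs/4}. \tag{24}$$

In particular, every frame derivative $e_iU$ is $O(\epsilon^\theta e^{-hs/4})$.

*Step 3: pointwise estimates.* Let $\hat k$ be the trace-free part of $k$, and let $J=(\hat e,\Gamma,\chi_i,\phi_i,\hat k)$. At each $x$, Eqs. (21) give

$$J'=-\operatorname{diag}\left(\tfrac h2,h,h,h,3h\right)J+O(\eta|J|)+O(\epsilon^\theta e^{-hs/4}).$$

For small $\eta$ it follows that $|J|\leq C\epsilon^\theta e^{-hs/4}$. The Hamiltonian constraint then gives

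$$\tilde H\equiv\tfrac13\operatorname{tr}k=\mathcal H+O(\epsilon^\theta e^{-hs/4}).$$

Hence, at each $x$, the scalar field equations take the form (17), with $|r|\leq C\epsilon^\theta e^{-hs/4}$. The Lemma gives $|X|+y\leq C\epsilon^\theta$, and so $\|U\|_\infty\leq C\epsilon^\theta$. Together with (24), this strictly improves (23) when $\epsilon$ is small.

*Step 4: global existence.* If $s_1$ is finite, (23) and the energy estimate bound all Sobolev norms up to $s_1$. The frame remains nondegenerate, since it solves a linear equation with bounded coefficients. The solution thus induces smooth data at $s_1$ that satisfy the constraints. The local existence theorem (Choquet-Bruhat 2009) extends it in Gaussian coordinates. By continuity, the solution and the estimates hold for all $s\geq0$.

*Step 5: asymptotics.* Put $\tilde a=\exp\int_0^s\tilde H\,ds$ and $a=\tilde a/\sqrt F$. Since $(\tilde ae)'=-\hat k\,\tilde ae$, the matrix $\tilde ae$ converges exponentially to an invertible limit. This gives the stated form of $g_{ab}$. Equation (18) holds with $r_0=\tilde H-\mathcal H$, so $a(\cdot,x)$ is asymptotically hybrid by the Lemma.

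In the physical metric, the slices have second fundamental form $K\geq m/2$. The acceleration $\mathbf u$ of the normal lines is proportional to $\chi_i$, and hence small. Along a causal geodesic with spatial momentum $\mathbf p$, the energy measured by the normal observers changes at the affine rate $-K(\mathbf p,\mathbf p)-p^0\,\mathbf u\cdot\mathbf p$. This is negative for large $p^0$, so $p^0$ is bounded. Reaching $s=\infty$ therefore takes infinite affine length. ∎

### 5.4 Negative $\alpha$

For flat FRW solutions with $H>0$ and $\alpha\neq0$, the field equations are equivalent to

$$\begin{aligned}
\dot H&=\tfrac16R-2H^2, & 6\alpha H\dot R&=\tfrac12\dot\phi^2+V+\tfrac12\alpha R^2-3FH^2,\\
\dot y&=-\lambda y\dot\phi, &\ddot\phi&=-3H\dot\phi+\lambda yv_y .
\end{aligned} \tag{25}$$

The hybrid solution tends to the equilibrium $(H,R,\dot\phi,y)=(m,12m^2,0,0)$.

**Theorem 4.** *If $\alpha<0$, this equilibrium has a neighbourhood such that the solutions of (25) which eventually remain in it form a set of measure zero. In particular, the hybrid solution is unstable.*

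*Proof.* The Jacobian at the equilibrium is block triangular. The $(\dot\phi,y)$ block has eigenvalues $-3m$ and $0$. The $(H,R)$ block is

$$\begin{pmatrix}-4m&1/6\\-(1+24\alpha m^2)/\alpha&m\end{pmatrix},$$

with characteristic polynomial $\mu^2+3m\mu+1/(6\alpha)$. For $\alpha<0$ it has one positive root.

By the centre-stable manifold theorem (Shub 1987, Theorem III.7), all forward orbits that remain near the equilibrium lie on a $C^1$ hypersurface. The set in question is contained in the union of the preimages of this hypersurface under the flow at integer times. That union has measure zero. ∎

The mechanism is the instability of Dolgov & Kawasaki (2003). It is also present for a barotropic fluid. In that case the pair $(\dot\phi,y)$ is replaced by $E$, with $\dot E=O\big((E-3m^2)^2\big)$, and the $(H,R)$ block is unchanged.

## 6. Discussion and conclusions

We have shown that the hybrid expansion law is a dynamical prediction of the theory (1) with scalar matter. It is a stable late-time solution obeying the DEC precisely for

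$$\alpha\geq0,\qquad\gamma>-2\pi .$$

In this range it attracts every expanding Bianchi I–VIII universe with $F>0$, and it survives arbitrary small inhomogeneous perturbations. This says more than convergence to de Sitter space. Equation (16) fixes the factor $t^n$ and all corrections in powers of $1/t$, leaving free only the origin of time and the unit of length.

The leading law (15) holds for every admissible potential. Its constants are $m=\sqrt{\inf V/3}$ and $n=1/(2\lambda^2)$, independently of $\alpha$. Under condition (14), the exact solution also contains the transition from deceleration to acceleration, and by continuity so do the nearby solutions.

The energy conditions alone are misleading about the sign of $\alpha$. Imposed at all times, the DEC selects $\alpha\leq0$ (Theorem 1), while stability requires $\alpha\geq0$. For the values $\alpha=-0.02$ and $m=0.27$ of MSRC, the unstable root in Theorem 4 is about $2.5\ \mathrm{Gyr}^{-1}$ in their units.

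Our results have limits. The acceleration is driven by the potential, whose lower bound acts as a cosmological constant, and not by the $R^2$ or $T$ terms. Theorem 2 does not say that every universe has a decelerated epoch, and it excludes type IX, which may recollapse. Theorem 3 concerns small perturbations only. We have made no comparison with observational data.
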